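# Virtual braids from one rotation: a short proof of Lebed's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lebed proved that the virtual braid group $VB_n$ is the endomorphism monoid of $V^{\otimes n}$ in the free symmetric category on a braided object $V$. We give a short, self-contained proof. We define every component of the symmetry as a power of the rotation $\rho=\zeta_1\cdots\zeta_{n-1}$. The defining relations say that $\rho$ shifts the generators by one place. All the symmetry axioms follow from this fact and one telescoping product. The same argument covers the positive virtual braid monoids.

## 1. The theorem

As in [L], monoidal categories are strict. We write $fg$ for $f\circ g$. A *symmetric category* is a monoidal category with morphisms $c_{A,B}:A\otimes B\to B\otimes A$ such that

$$c_{B,A}\,c_{A,B}=1_{A\otimes B},\tag{Inv}$$

$$c_{A\otimes B,C}=(c_{A,C}\otimes 1_B)(1_A\otimes c_{B,C}),\tag{Hex}$$

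$$c_{A',B'}(f\otimes g)=(g\otimes f)\,c_{A,B}\qquad(f:A\to A',\ g:B\to B').\tag{Nat}$$

Inverting (Hex) gives the second hexagon axiom,

$$c_{C,A\otimes B}=(1_A\otimes c_{C,B})(c_{C,A}\otimes 1_B).$$

For the unit object $I$, (Hex) shows that the isomorphism $c_{I,C}$ is idempotent. Hence $c_{I,C}=c_{C,I}=1_C$.

For an endomorphism $u$ of $X^{\otimes k}$ and $1\le i\le n-k+1$, write

$$u_i=1_X^{\otimes(i-1)}\otimes u\otimes 1_X^{\otimes(n-k-i+1)}\in\operatorname{End}(X^{\otimes n}).$$

The number $n$ will be clear from the context. A *weakly braided object* is a pair $(X,R)$ with $R\in\operatorname{End}(X\otimes X)$ and $R_1R_2R_1=R_2R_1R_2$. It is *braided* if $R$ is invertible.

A symmetric category with a braided object $(V,\sigma_V)$ is *free* on that object if, for every braided object $(X,R)$ in a symmetric category $\mathcal C$, there is a unique strict symmetric monoidal functor to $\mathcal C$ taking $(V,\sigma_V)$ to $(X,R)$. This property determines the category up to a unique isomorphism preserving $(V,\sigma_V)$. We denote it by $\mathcal C_{2br}$. Using weakly braided objects instead defines $\mathcal C_{2br}^+$.

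The *virtual braid group* $VB_n$ has generators $\sigma_i,\zeta_i$ for $1\le i<n$. Its relations are the following, where each of the letters $x,y$ stands for either $\sigma$ or $\zeta$:

$$x_iy_j=y_jx_i\qquad(|i-j|>1),\tag{R1}$$

$$\zeta_i\zeta_{i+1}x_i=x_{i+1}\zeta_i\zeta_{i+1},\tag{R2}$$

$$\zeta_i^2=1,\tag{R3}$$

$$\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}.\tag{R4}$$

Thus (R2) comprises both the mixed relation and the braid relation for the $\zeta_i$. The monoid with the same presentation is $VB_n^+$. Both are trivial for $n\le1$.

**Theorem** (Lebed [L, Theorems 4 and 5]). *For every $n\ge0$, the assignment $\zeta_i\mapsto(c_{V,V})_i$, $\sigma_i\mapsto(\sigma_V)_i$ defines isomorphisms*

$$VB_n\cong\operatorname{End}_{\mathcal C_{2br}}(V^{\otimes n}),\qquad VB_n^+\cong\operatorname{End}_{\mathcal C_{2br}^+}(V^{\otimes n}).$$

## 2. Previous proofs and what is new

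The theorem is the virtual analogue of Joyal and Street's description of the free braided category [JS]. Its substance is injectivity. One must show that (Inv), (Hex) and (Nat), imposed on all tensor powers of $V$, force no relations beyond (R1)–(R4).

The simplest earlier proof I know is Lebed's. It represents the symmetry between $p$ strands and $q$ strands by the double product

$$(\zeta_q\cdots\zeta_1)(\zeta_{q+1}\cdots\zeta_2)\cdots(\zeta_{p+q-1}\cdots\zeta_p),$$

and leaves to the reader the calculations showing that these words satisfy the axioms. One hexagon is immediate. Involutivity and the other hexagon require rearranging this $p\times q$ array from rows into columns. Naturality requires sliding generators through its successive rows or columns.

The other routes I know rest on a further theorem.

- One can check (Inv) and (Hex) on permutations, after invoking Moore's presentation of $S_n$ [M]. Naturality must still be proved.
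- One can specialize the general presentation of a free one-sorted symmetric category as a plain monoidal category; see Guiraud and Malbos [GM, §3], who build on Burroni [Bu]. That result contains the verification at issue.
- Brochier [Br] proves a related universal property for virtual tangles and states its braid analogue. He uses the classification of surfaces and the Shum–Reshetikhin–Turaev theorem.

**What is new** is the proof of the symmetry axioms. We replace the double product by the definition

$$c_{p,q}=\rho_{p+q}^{\,q},\qquad \rho_n=\zeta_1\cdots\zeta_{n-1}.$$

All the block symmetries on $n$ strands now lie in one cyclic group. This simplifies the argument in three ways.

1. Involutivity for all pairs with $p+q=n$ is the single equation $\rho_n^n=1$.
2. That equation and the general hexagon both come from one telescoping identity, equation (2) below.
3. Naturality is the iteration of one conjugation formula, equation (1) below.

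No array is rearranged, and the verification uses (R2) exactly once. No outside result is needed, not even the presentation of $S_n$.

The surrounding framework is standard. The monoidal category formed by the $VB_n$ is due to Vershinin [V]. Checking a universal property follows the pattern of [JS], and the check of the relations in Step 4 is the same as Lebed's. Shifting and telescoping with $\rho$ is an old device: it underlies the relation $a^n=(a\sigma)^{n-1}$ in Artin's two-generator presentation of the braid group [A]. I have not seen it used to establish the symmetry axioms.

## 3. The proof

Let $G_n$ denote $VB_n$ throughout, or $VB_n^+$ throughout. In the second case, read "weakly braided" for "braided".

Let $\mathcal G$ be the category with objects $0,1,2,\dots$, with $\operatorname{End}(n)=G_n$, and with no other morphisms. Write $1_n$ for the identity of $G_n$.

The maps $x_i\mapsto x_i$ and $x_i\mapsto x_{p+i}$ define homomorphisms from $G_p$ and $G_q$ to $G_{p+q}$. Their images commute by (R1), so their product is a homomorphism

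$$\otimes:G_p\times G_q\to G_{p+q}.$$

This operation is associative and has unit $1_0$, as one sees on generators. Hence $\mathcal G$ is a monoidal category, with $p\otimes q=p+q$. Write $\sigma,\zeta$ for the generators of $G_2$, so that $\sigma_i,\zeta_i$ agree with the notation $u_i$. By (R4), $(1,\sigma)$ is a braided object.

Put

$$\rho_n=\zeta_1\zeta_2\cdots\zeta_{n-1}\in G_n,\qquad c_{p,q}=\rho_{p+q}^{\,q}.$$

Here $\rho_0$ and $\rho_1$ are identities. Each $\rho_n$ is invertible by (R3).

### Step 1. The rotation shifts

We claim that

$$\rho_{n+1}(f\otimes1_1)=(1_1\otimes f)\,\rho_{n+1}\qquad(f\in G_n).\tag{1}$$

Conjugation by $\rho_{n+1}$ is a homomorphism, so it suffices to take a generator $f=x_i$. Write $\rho_{n+1}=A\,\zeta_i\zeta_{i+1}B$, with $A=\zeta_1\cdots\zeta_{i-1}$ and $B=\zeta_{i+2}\cdots\zeta_n$. By (R1), $B$ commutes with $x_i$ and $A$ commutes with $x_{i+1}$. So (R2) gives

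$$\rho_{n+1}x_i=A\,\zeta_i\zeta_{i+1}x_i\,B=A\,x_{i+1}\zeta_i\zeta_{i+1}B=x_{i+1}\rho_{n+1}.$$

This proves (1). In particular, for any $u\in G_k$, we have $\rho_nu_i=u_{i+1}\rho_n$ whenever $u_i$ and $u_{i+1}$ are both defined in $G_n$.

### Step 2. One telescoping product gives (Inv) and (Hex)

Let $a,b\ge0$ and $q\ge1$. Put $\rho=\rho_{a+b+q}$ and $u=\rho_{a+1}^{-1}\in G_{a+1}$. Cancelling the first $a$ letters of $\rho$ gives

$$1_a\otimes\rho_{b+q}=u_1\rho.$$

Raise this to the $q$th power, and move every $\rho$ to the right by Step 1:

$$1_a\otimes c_{b,q}=(u_1\rho)^q=u_1u_2\cdots u_q\,\rho^q=(U\otimes1_b)\,c_{a+b,q}.\tag{2}$$

Here $U=u_1\cdots u_q\in G_{a+q}$ **does not depend on $b$**.

First take $a=1$ and $b=0$. Then $u=\zeta$ and $U=\rho_{q+1}$, so (2) reads

$$1_1\otimes\rho_q^{\,q}=\rho_{q+1}^{\,q+1}.$$

Since $\rho_1=1_1$, it follows that $\rho_n^n=1_n$ for every $n$. This is (Inv), because $c_{s,r}c_{r,s}=\rho_{r+s}^{\,r+s}$ for all $r,s\ge0$.

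Next take any $a$, and $b=0$. The left side of (2) is now known to be the identity, so $U=c_{a,q}^{-1}$. Substituting this in (2) for arbitrary $b$ gives

$$c_{a+b,q}=(c_{a,q}\otimes1_b)(1_a\otimes c_{b,q}).$$

For $q=0$, both sides of this equation are identities. This proves (Hex).

### Step 3. Naturality

Let $f\in G_p$ and $g\in G_q$. Shifting $q$ times and $p$ times, respectively, gives

$$c_{p,q}(f\otimes1_q)=(1_q\otimes f)\,c_{p,q},\qquad c_{q,p}(g\otimes1_p)=(1_p\otimes g)\,c_{q,p}.$$

By (Inv), the second equation says that $c_{p,q}(1_p\otimes g)=(g\otimes1_p)\,c_{p,q}$. Therefore

$$c_{p,q}(f\otimes g)=(1_q\otimes f)\,c_{p,q}(1_p\otimes g)=(g\otimes f)\,c_{p,q}.$$

Thus $(\mathcal G,c)$ is a symmetric category.

### Step 4. Freeness

Let $(X,R)$ be a braided object in a symmetric category $\mathcal C$ with symmetry $t$, and put $T=t_{X,X}$. A strict symmetric monoidal functor $F:\mathcal G\to\mathcal C$ taking $(1,\sigma)$ to $(X,R)$ must take $\zeta=c_{1,1}$ to $T$. It must therefore satisfy

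$$F(n)=X^{\otimes n},\qquad F(\zeta_i)=T_i,\qquad F(\sigma_i)=R_i.\tag{3}$$

So there is at most one such functor.

The assignment (3) respects the relations. Relation (R1) holds by functoriality of $\otimes$, (R3) by (Inv), and (R4) by the hypothesis on $R$. By (Hex), $t_{X\otimes X,X}=T_1T_2$. So (Nat) gives

$$T_1T_2\,h_1=h_2\,T_1T_2\qquad\text{for every }h\in\operatorname{End}(X\otimes X).$$

Taking $h=T$ and $h=R$, and tensoring with identities, gives (R2). Hence (3) defines a functor $F$.

This functor is strict monoidal, because $F(f\otimes g)$ and $F(f)\otimes F(g)$ are homomorphisms on $G_p\times G_q$ that agree on generators.

It also preserves the symmetry. The families $F(c_{p,q})$ and $t_{X^{\otimes p},X^{\otimes q}}$ are both identities when $pq=0$, and both equal $T$ when $p=q=1$. Both satisfy the two hexagon axioms, which express every other member through members with smaller $p+q$. So the two families coincide.

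Thus $\mathcal G$ is the free symmetric category on $(1,\sigma)$. Now take $\mathcal C=\mathcal C_{2br}$, or $\mathcal C_{2br}^+$ in the positive case, and $(X,R)=(V,\sigma_V)$. By uniqueness of free objects, $F$ is an isomorphism of categories. By (3), its restriction to $G_n$ is the map in the theorem. $\blacksquare$
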